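\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\bb{\mathbf{b}}
\newcommand\bv{\mathbf{v}}
\newcommand\id{\operatorname{id}}

\title{Borel's theorem in superreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the superreflexive Banach spaces on which \emph{every} formal power series is the Taylor series of a smooth function: they are exactly those that admit a separating polynomial. In particular, for $1<p<\infty$, Borel's theorem holds on $\ell_p$ and on $L_p[0,1]$ if and only if $p$ is an even integer. For vector-valued series we prove the same characterization in all spaces of non-trivial type, and we show that the theorem fails on $\ell_1$. These results are converses to a theorem of Wells and give a negative answer to a question of Belitskii and Rayskin.
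\end{abstract}

\maketitle

\section{Introduction}
Borel \cite{Borel} proved in 1895 that every formal power series in one real variable is the Taylor series of a smooth function. The same is true in finitely many variables, and this is the usual first step in passing from formal to smooth solutions of a local problem.

The statement also makes sense in infinite dimensions. All Banach spaces below are real unless stated otherwise, and smooth means $C^\infty$ in the sense of Fr\'echet. Given Banach spaces $X$ and $Y$, we say that \emph{Borel's theorem holds for $(X,Y)$} if for every sequence of continuous $n$-homogeneous polynomials $P_n:X\to Y$, $n\geq0$, there is a smooth map $f$ from a neighborhood of $0\in X$ to $Y$ such that
$$
\frac{1}{n!}D^nf(0)(x,\ldots,x)=P_n(x),\qquad \forall x\in X,\ n\geq 0.
$$
Wells \cite{Wells} proved that this is so for every $Y$ if $X$ has a smooth bump function whose derivatives are all bounded; see also \cite[Section 15]{KM}. Colombeau \cite{Colombeau} showed that the theorem can fail on non-normable locally convex spaces.

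Smooth bump functions are rare. A continuous polynomial $P:X\to\R$ is called \emph{separating} if $P(0)=0$ and $\inf_{\|x\|=1}|P(x)|>0$. Such a polynomial yields a bump function as in Wells' theorem. Conversely, by work of Deville \cite{Deville}, a space that has a smooth bump function and does not contain $c_0$ admits a separating polynomial; see \cite[Chapter V]{DGZ}. The space $\ell_p$, $1\le p<\infty$, admits one if and only if $p$ is an even integer \cite{BF,Kurzweil}.

Bump functions are, however, not necessary for Borel's theorem. Belitskii and Rayskin \cite[Question 4.1]{BR} posed the general question: \emph{given Banach spaces $X$ and $Y$, is every formal power series from $X$ to $Y$ the Taylor series of a smooth germ?} They answered it affirmatively when $X$ carries a smooth self-map that is the identity near $0$ and is bounded together with all its derivatives. This covers $C[0,1]$, which does not even have a $C^1$ bump function. As far as we know, no pair of Banach spaces for which Borel's theorem fails has been found, and the case $X=\ell_p$, $p$ not even, has remained undecided.

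We show that the answer is negative in general, and we settle the question for all superreflexive spaces.

\begin{theorem}\label{main-scalar}
For a superreflexive Banach space $X$, the following are equivalent:
\begin{enumerate}[(1)]
\item Borel's theorem holds for $(X,\R)$.
\item Borel's theorem holds for $(X,Y)$ for every Banach space $Y$.
\item $X$ admits a separating polynomial.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-vector}
Let $X$ be a Banach space that has non-trivial type or contains uniformly complemented copies of the spaces $\ell_1^d$, $d\in\N$. Then Borel's theorem holds for $(X,Y)$ for every Banach space $Y$ if and only if $X$ admits a separating polynomial.
\end{theorem}

In the second case of Theorem \ref{main-vector}, both properties fail. We will deduce Theorem \ref{main-scalar} from the following stronger statement, which says that certain power series cannot be Taylor series unless they converge.

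\begin{theorem}\label{main-rigid}
Let $X$ be a superreflexive Banach space without a separating polynomial. There are $\kappa\in\N$ and continuous $(n+\kappa)$-homogeneous polynomials $P_n:X\to\R$, $n=2,4,6,\ldots$, with the following property. For real numbers $a_n$, the series $\sum_n a_nP_n$ is the Taylor series at $0$ of a function that is smooth near $0$ if and only if $\sup_n|a_n|^{1/n}<\infty$.
\end{theorem}

The strategy comes from Eidelheit's theorem \cite{Eidelheit}: countably many independent continuous functionals on a Fr\'echet space can be given arbitrary values if and only if no continuous seminorm dominates an infinite-dimensional space of their linear combinations. We show that an obstruction of this kind occurs here. Infinitely many Taylor coefficients, of unbounded degree, are controlled by the supremum of a \emph{fixed} number of derivatives on a ball. To prove this Cauchy inequality we use random vectors on which smooth real-valued functions are almost constant. They are constructed by the method of small steps of Kurzweil \cite{Kurzweil} and Deville \cite{Deville}, and Pisier's theorem on holomorphic semigroups \cite{Pisier} supplies matching linear functionals. The passage from vector-valued to real-valued series uses the failure of cotype for projective tensor powers of Hilbert space \cite{Triple}.

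Section \ref{sect-cauchy} contains the Cauchy inequality, and Section \ref{sect-vector} the proof of Theorem \ref{main-vector}. The facts about tensor products that we need are proved in Section \ref{sect-tensor}. They are used in Section \ref{sect-scalar} to obtain Theorems \ref{main-scalar} and \ref{main-rigid}. Section \ref{sect-examples} treats concrete spaces and the role of the hypotheses.

\section{A Cauchy inequality for smooth maps}\label{sect-cauchy}
Here we isolate the geometric configuration that obstructs Borel's theorem and prove the resulting estimate.

Let $X$ be a Banach space and let $B(r)$ be its open ball of radius $r$ about $0$. Fix real numbers $q\geq2$ and $c>0$, and an integer $k>q$. For a $C^k$ map $H$ on $B(r)$ we put
$$
\|H\|_{k,r}=\max_{0\leq i\leq k}\ \sup_{x\in B(r)}\|D^iH(x)\|,
$$
where derivatives are normed as multilinear maps. A finitely supported probability measure $\mu$ on $\{v\in X\mid\|v\|\leq2\}$ is called \emph{$\varepsilon$-negligible} if
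$$
\int|g(v)-g(0)|\,d\mu(v)\leq\varepsilon\|g\|_{k,3},\qquad\forall g\in C^k(B(3);\R).
$$
In particular, such a measure satisfies
\begin{equation}\label{linear}
\int|\xi(v)|\,d\mu(v)\leq3\varepsilon\|\xi\|,\qquad\forall\xi\in X^*.
\end{equation}
Being $\varepsilon$-negligible is preserved by convex combinations and by images under linear contractions. Conditioning on a set of measure $\theta>0$ gives an $(\varepsilon/\theta)$-negligible measure.

Write $[m]=\{1,\ldots,m\}$. A \emph{system} $\Sigma$ of size $m$, with parameters $(k,q,c)$, consists of a number $0<\delta\leq c^{-1}m^{-1/q}$ and, for each $b\in[m]$, a $2^{-m}$-negligible measure $\mu_b$ with support $\Gamma_b$ and a map $\varphi_b:\Gamma_b\to X^*$, such that:
\begin{enumerate}
\item[(a)] $\|\delta\sum_{b\in I}v_b\|\leq1$ for all $I\subseteq[m]$ and all $v_b\in\Gamma_b$.
\item[(b)] $\sum_{b=1}^m\max_{v\in\Gamma_b}|\langle\varphi_b(v),x\rangle|\leq\|x\|$ for all $x\in X$.
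\item[(c)] $\delta\sum_{b=1}^m\int\langle\varphi_b(v),v\rangle\,d\mu_b(v)\geq c$.
\end{enumerate}
Let $V_\Sigma$ be the span of $\Gamma_1\cup\cdots\cup\Gamma_m$. We say that a subspace of $X$ \emph{carries} $\Sigma$ if it contains $V_\Sigma$.

For $n\geq1$ let $Y_{\Sigma,n}$ be the space of real arrays $y=(y_{\bb,\bv})$, indexed by $\bb=(b_1,\ldots,b_n)\in[m]^n$ and $\bv=(v^1,\ldots,v^n)\in\Gamma_{b_1}\times\cdots\times\Gamma_{b_n}$, with the norm
$$
\|y\|=\sum_{\bb}\max_{\bv}|y_{\bb,\bv}|.
$$
By (b), the $n$-linear map
$$
Q_{\Sigma,n}:X^n\to Y_{\Sigma,n},\qquad Q_{\Sigma,n}(x_1,\ldots,x_n)_{\bb,\bv}=\prod_{i=1}^n\langle\varphi_{b_i}(v^i),x_i\rangle,
$$
has norm at most $1$. We abbreviate $Q_{\Sigma,n}(x)=Q_{\Sigma,n}(x,\ldots,x)$.

\begin{proposition}\label{cauchy}
Let $n\geq2$ be even, $N>nq$, $a\in\R$, $0<\rho\leq r\leq1$, and $A,A'>0$. Suppose that there are systems $\Sigma$ of arbitrarily large size, with parameters $(k,q,c)$, for which some $C^k$ map $H:B(2r)\to Y_{\Sigma,n}$ satisfies $\|H\|_{k,2r}\leq A$ and
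\begin{equation}\label{taylor}
\|H(x)-aQ_{\Sigma,n}(x)\|\leq A'\|x\|^N,\qquad\forall x\in V_\Sigma\cap B(\rho).
\end{equation}
Then $|a|\leq A(cr)^{-n}$.
\end{proposition}
\begin{proof}
Take such a system whose size $m$ is so large that $\delta\leq1/3$ and $2n\delta<\rho$. Put $\varepsilon=2^{-m}$ and $Q=Q_{\Sigma,n}$. Let $v_1,\ldots,v_m$ be independent with laws $\mu_1,\ldots,\mu_m$, and set $x_I=r\delta\sum_{b\in I}v_b$. By (a), $\|x_I\|\leq r$. For $\bb\in[m]^n$ and $y\in Y_{\Sigma,n}$, let $y[\bb]$ denote the random coordinate $y_{\bb,(v_{b_1},\ldots,v_{b_n})}$. Then
\begin{equation}\label{step0}
\Big|\sum_{\bb}\E\,H(x_{[m]})[\bb]\Big|\leq\E\|H(x_{[m]})\|\leq A.
\end{equation}

Fix $\bb$ and put $I_0=\{b_1,\ldots,b_n\}$. Let $I_0\subseteq I\subsetneq[m]$ and $b\notin I$, and condition on the vectors with indices in $I$. This fixes both $x_I$ and the coordinate $[\bb]$. The real-valued function $g(w)=H(x_I+r\delta w)[\bb]$ is defined on $B(3)$ and satisfies $\|g\|_{k,3}\leq A$. Hence $\E|g(v_b)-g(0)|\leq\varepsilon A$. Adding the indices outside $I_0$ one at a time, we get
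\begin{equation}\label{step1}
\big|\E\,H(x_{[m]})[\bb]-\E\,H(x_{I_0})[\bb]\big|\leq m\varepsilon A.
\end{equation}
Since $\|x_{I_0}\|\leq2n\delta$, \eqref{taylor} gives
\begin{equation}\label{step2}
\big|\E\,H(x_{I_0})[\bb]-a\,\E\,Q(x_{I_0})[\bb]\big|\leq A'(2n\delta)^N.
\end{equation}

Put $\eta_b=\delta\langle\varphi_b(v_b),v_b\rangle$ and expand
$$
Q(x_{I_0})[\bb]=r^n\prod_{i=1}^n\ \sum_{b\in I_0}\delta\langle\varphi_{b_i}(v_{b_i}),v_b\rangle
$$
into at most $n^n$ products. Condition (b) implies $\|\varphi_b(v)\|\leq1$, so every factor has modulus at most $1$. Each product other than $r^n\eta_{b_1}\cdots\eta_{b_n}$ contains a factor with $b\neq b_i$. By independence and \eqref{linear}, that factor has expected modulus at most $\varepsilon$. Thus
\begin{equation}\label{step3}
\big|\E\,Q(x_{I_0})[\bb]-r^n\,\E\,\eta_{b_1}\cdots\eta_{b_n}\big|\leq n^n\varepsilon.
\end{equation}
As $n$ is even, Jensen's inequality and (c) yield
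$$
\sum_{\bb}\E\,\eta_{b_1}\cdots\eta_{b_n}=\E\Big(\sum_b\eta_b\Big)^n\geq c^n.
$$
We sum \eqref{step1}--\eqref{step3} over $\bb$ and use \eqref{step0} to find
$$
|a|(cr)^n\leq A+m^n\big(m\varepsilon A+A'(2n\delta)^N+|a|n^n\varepsilon\big).
$$
The last term tends to $0$ as $m\to\infty$, because $\varepsilon=2^{-m}$, $\delta\leq c^{-1}m^{-1/q}$, and $N>nq$.
\end{proof}

\section{Borel's theorem for vector-valued maps}\label{sect-vector}
The goal of this section is Theorem \ref{main-vector}. Most of the work lies in the construction of systems. We first recall the positive direction, which is a case of Wells' theorem.

\begin{proposition}\label{wells}
If $X$ admits a separating polynomial, then Borel's theorem holds for $(X,Y)$ for every Banach space $Y$.
\end{proposition}
\begin{proof}
Let $R_1,\ldots,R_d$ be the homogeneous parts of a separating polynomial. Then
\begin{equation}\label{homog}
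R=\sum_{i=1}^dR_i^{2\,d!/i}
\end{equation}
is homogeneous of even degree and has a positive lower bound on the unit sphere. Take $\theta\in C_c^\infty(\R)$ equal to $1$ near $0$. The function $\chi=\theta\circ R$ equals $1$ near $0$ and has bounded support and bounded derivatives. If $P_n$ is $n$-homogeneous and $i<n$, the $i$-th derivative of $\chi(x/t)P_n(x)$ is $O(t^{n-i})$ as $t\to0^+$, uniformly on $X$. Hence $\sum_n\chi(x/t_n)P_n(x)$ is smooth and has Taylor series $\sum_nP_n$ if $t_n\to0$ fast enough.
\end{proof}

\begin{proposition}\label{systems}
Let $X$ have non-trivial type. There are parameters $(k,q,c)$ such that every closed subspace $X_0\subseteq X$ without a separating polynomial carries systems of all sufficiently large sizes.
\end{proposition}

The proof requires two lemmas. Recall that $X$ has cotype $q$ if there is $C_q>0$ such that $(\sum_i\|x_i\|^q)^{1/q}\leq C_q\,\E\|\sum_i\pm x_i\|$ for all finite families $(x_i)$, the signs being independent and uniform. If $X$ has non-trivial type, then $X$ has finite cotype and $X^*$ has non-trivial type; see \cite[Chapters 13 and 14]{DJT}.

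\begin{lemma}\label{negligible}
Let $X$ have cotype $q<k$, and let $X_0\subseteq X$ be a closed subspace without a separating polynomial. For every $\varepsilon>0$ there is a symmetric $\varepsilon$-negligible measure supported in $\{v\in X_0\mid1\leq\|v\|\leq2\}$.
\end{lemma}
\begin{proof}
In the direct sum of the first $2k$ projective tensor powers of $X_0$, consider the points $(w,w^{\otimes2},\ldots,w^{\otimes2k})$ with $\|w\|=1$. Their closed convex hull contains $0$, since otherwise the Hahn--Banach theorem would give a separating polynomial on $X_0$. Thus, for every $\gamma>0$, there is a finitely supported probability measure $\nu$ on the unit sphere of $X_0$ with $\|\int w^{\otimes i}d\nu\|_\pi\leq\gamma^2$ for $1\leq i\leq2k$. If $L$ is a bounded $i$-linear form and $1\leq i\leq k$, we test against $L\otimes L$ and apply the Cauchy--Schwarz inequality to obtain
\begin{equation}\label{polnull}
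\int|L(w,\ldots,w)|\,d\nu(w)\leq\gamma\|L\|.
\end{equation}

Choose $M\in\N$ so large that $\tau=C_qM^{-1/q}$ satisfies $\tau\leq1$ and $M\tau^k\leq\varepsilon/2$. Then choose $\gamma$ with $kM2^M\gamma\leq\varepsilon/2$. Let $w_1,\ldots,w_M$ be independent with law $\nu$. For each outcome, the cotype inequality allows us to select signs such that $\|\tau\sum_{t\leq M}\pm w_t\|\geq1$. Let $v$ be the first partial sum of norm at least $1$. Then $1\leq\|v\|\leq2$.

Suppose that $\|g\|_{k,3}\leq1$. Taylor's formula, applied to each step from $0$ to $v$, gives
$$
|g(v)-g(0)|\leq M\tau^k+\sum_{t=1}^M\sum_y\sum_{i=1}^{k-1}|D^ig(y)(w_t,\ldots,w_t)|,
$$
where $y$ runs over \emph{all} sums $\tau\sum_{t'<t}\pm w_{t'}$ of norm less than $1$. There are at most $2^M$ of these, and they are independent of $w_t$. By \eqref{polnull}, $\E|g(v)-g(0)|\leq\varepsilon$. The average of the laws of $v$ and $-v$ is the required measure.
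\end{proof}

The second lemma is a known consequence of Pisier's theorem.

\begin{lemma}\label{hoeffding}
Let $E$ have non-trivial type. There is $K\geq1$ such that, for all independent finitely-valued random variables $v_1,\ldots,v_m$ and every $E$-valued function $F$ of them,
$$
\Big\|\sum_{b=1}^m\big(\E[F\mid v_b]-\E F\big)\Big\|_{L_2(E)}\leq K\|F\|_{L_2(E)}.
$$
\end{lemma}
\begin{proof}
We may complexify $E$ and realize $v_b$ as a function of the $b$-th coordinate of $G=\mathbb{T}^\N$. By \cite[Theorem 1.2]{Pisier}, every continuous convolution semigroup of symmetric probability measures on $G$ acts on $L_2(G;E)$ as a semigroup $(S_z)$ that is holomorphic in a sector about the positive axis. Apply this to the measures $(e^{-t}\delta_1+(1-e^{-t})\lambda)^{\otimes\N}$, where $\lambda$ is the Haar measure of $\mathbb{T}$. On functions of the first $m$ coordinates we have $S_z=\sum_{d=0}^me^{-dz}R_d$, where $R_d$ is the projection onto the terms of order $d$ in the Hoeffding decomposition. The operator in the statement is $R_1$. If $t$ is so large that $t+i[-\pi,\pi]$ lies in the sector, then $R_1=\frac1{2\pi}\int_{-\pi}^\pi e^{t+i\theta}S_{t+i\theta}\,d\theta$. This bounds $R_1$ independently of $m$.
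\end{proof}

\begin{proof}[Proof of Proposition \ref{systems}]
Let $X$ have cotype $q$, fix an integer $k>q$, and let $K$ be the constant of Lemma \ref{hoeffding} for $X^*$. Let $m\geq(32C_q)^q$ and $\varepsilon=2^{-m}$. We first obtain estimates for typical choices of vectors, and then shrink the supports so that they hold for all choices.

Set $\theta_1=1/2$. Given $\theta_b$, Lemma \ref{negligible} provides a symmetric $(\varepsilon\theta_b/2)$-negligible measure $\nu_b$ with support $\Omega_b\subseteq\{v\in X_0\mid1\leq\|v\|\leq2\}$. Set $\theta_{b+1}=2^{-|\Omega_b|-1}\theta_b$. Let $v_1,\ldots,v_m$ be independent with laws $\nu_1,\ldots,\nu_m$, and put $z=\sum_bv_b$ and $\sigma=\E\|z\|$. By symmetry and cotype,
$$
\sigma\geq m^{1/q}/C_q\geq32.
$$

Choose an odd map $\Phi:X\to X^*$ with $\|\Phi(x)\|\leq1$ and $\langle\Phi(x),x\rangle=\|x\|$, and define $\psi_b(v_b)=\E[\Phi(z)\mid v_b]$. Then $\|\psi_b(v_b)\|\leq1$. Since $\E\Phi(z)=0$, Lemma \ref{hoeffding} gives $\E\|\sum_b\psi_b(v_b)\|\leq K$.

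The variables $\eta_b=\langle\psi_b(v_b),v_b\rangle$ are independent and at most $2$, and $\sum_b\E\eta_b=\sigma$. They are also non-negative. Indeed, $z'=z-v_b$ is symmetric, so for fixed $v$,
$$
\E\langle\Phi(z'+v),v\rangle\geq\E\|z'+v\|-\E\|z'\|\geq0.
$$
Hence $\sum_b\eta_b$ has variance at most $2\sigma$. By the inequalities of Markov and Chebyshev, the estimates
\begin{equation}\label{good}
\Big\|\sum_bv_b\Big\|\leq8\sigma,\qquad\Big\|\sum_b\psi_b(v_b)\Big\|\leq8K,\qquad\sum_b\langle\psi_b(v_b),v_b\rangle\geq\frac\sigma2
\end{equation}
hold simultaneously with probability at least $1-\frac18-\frac18-\frac8\sigma\geq\theta_1$.

Next we use a variant of Erd\H{o}s' box argument \cite{Erdos}. We claim that every set $G\subseteq\Omega_b\times\cdots\times\Omega_m$ of product measure at least $\theta_b$ contains a product $\Gamma_b\times\cdots\times\Gamma_m$ with $\nu_i(\Gamma_i)\geq\theta_i/2$ for $b\leq i\leq m$. This is clear for $b=m$. For $b<m$, the points $(v_{b+1},\ldots,v_m)$ over which the section of $G$ has $\nu_b$-measure at least $\theta_b/2$ form a set of measure at least $\theta_b/2$. There are at most $2^{|\Omega_b|}$ possible sections. Therefore one such section $\Gamma_b$ occurs over a set of measure at least $\theta_{b+1}$, and the claim follows by downward induction.

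We thus obtain sets $\Gamma_b$ such that \eqref{good} holds on all of $\Gamma_1\times\cdots\times\Gamma_m$. Let $\mu_b$ be $\nu_b$ conditioned on $\Gamma_b$; this measure is $\varepsilon$-negligible. Put $\bar v_b=\int v\,d\mu_b$ and $\bar\psi_b=\int\psi_b\,d\mu_b$. By \eqref{linear}, $\sum_b\|\bar v_b\|\leq3m\varepsilon\leq2$. Define
$$
\delta=\frac1{9\sigma},\qquad\varphi_b(v)=\frac{\psi_b(v)-\bar\psi_b}{32K}.
$$

Let $I\subseteq[m]$ and $v_b\in\Gamma_b$ for $b\in I$. Averaging the first estimate in \eqref{good} over the remaining variables gives $\|\sum_{b\in I}v_b\|\leq8\sigma+2$, which proves (a). Similarly,
$$
\sum_{b\in I}(\psi_b(v_b)-\bar\psi_b)=\Big(\sum_{b\in I}\psi_b(v_b)+\sum_{b\notin I}\bar\psi_b\Big)-\sum_b\bar\psi_b
$$
is a difference of two averages of vectors of norm at most $8K$. So $\|\sum_{b\in I}\varphi_b(v_b)\|\leq1/2$, and (b) follows by splitting the sum according to the signs of $\langle\varphi_b(v_b),x\rangle$. Finally, the third estimate in \eqref{good} gives
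$$
\delta\sum_b\int\langle\varphi_b(v),v\rangle\,d\mu_b(v)\geq\frac{\sigma/2-2}{288K\sigma}\geq\frac1{1152K}.
$$
We have constructed a system with $c=\min\{1/(1152K),1/C_q\}$.
\end{proof}

For spaces that contain complemented copies of $\ell_1^d$, the construction is more direct.

\begin{proposition}\label{systems-l1}
Let $X_0$ be a subspace of $X$ and $C\geq1$. Suppose that for every $d$ there are operators $J:\ell_1^d\to X_0$ and $\pi:X\to\ell_1^d$ with $\pi J=\id$, $\|J\|\leq1$, and $\|\pi\|\leq C$. Then $X_0$ carries systems of all sizes with parameters $(3,2,1/(4C))$.
\end{proposition}
\begin{proof}
The space $\ell_1$ has cotype $2$ and no separating polynomial. Apply Lemma \ref{negligible} to it and project onto sufficiently many coordinates. This gives a $2^{-m}$-negligible measure on some $\ell_1^d$ that is supported in $\{1/2\leq\|w\|\leq2\}$. Place a copy of it in each of the $m$ blocks of $\ell_1^{md}$, and let $\mu_b$ be the image of the $b$-th copy under $J:\ell_1^{md}\to X_0$. Set $\delta=1/(2m)$ and $\varphi_b(Jw)=C^{-1}\pi^*(\operatorname{sign}w)$. Condition (a) is the triangle inequality. Condition (b) holds because $\operatorname{sign}w$ is supported in the $b$-th block, and (c) holds because $\langle\varphi_b(Jw),Jw\rangle\geq1/(2C)$.
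\end{proof}

From now on, we fix a sequence $(n(j))_{j\in\N}$ of positive even integers in which each positive even integer occurs infinitely often.

\begin{proof}[Proof of Theorem \ref{main-vector}]
Assume that $X$ has non-trivial type and no separating polynomial, or that $X$ contains the spaces $\ell_1^d$ uniformly complemented. In view of Proposition \ref{wells}, it is enough to find $Y$ such that Borel's theorem fails for $(X,Y)$.

Propositions \ref{systems} and \ref{systems-l1} give systems $\Sigma_j$ of size at least $j$ with common parameters $(k,q,c)$. Let $Y$ be the $\ell_\infty$-sum of the spaces $Y_{\Sigma_j,n(j)}$. For even $n\geq2$ define a continuous $n$-homogeneous polynomial $P_n:X\to Y$ as follows: its $j$-th component is $Q_{\Sigma_j,n}$ if $n(j)=n$, and $0$ otherwise.

Suppose that a smooth germ $f$ has Taylor series $\sum_nn!\,P_n$. Since derivatives are continuous, there is $r\leq1$ such that $A=\|f\|_{k,2r}<\infty$. Fix an even $n\geq2$ and an integer $N>nq$. By Taylor's formula there are $\rho\leq r$ and $A'$ such that the Taylor polynomial of degree $N-1$ approximates $f(x)$ within $A'\|x\|^N$ on $B(\rho)$. Hence, whenever $n(j)=n$, the $j$-th component of $f$ satisfies the hypotheses of Proposition \ref{cauchy} with $a=n!$. It follows that $n!\leq A(cr)^{-n}$ for all even $n\geq2$, which is absurd.
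\end{proof}

\section{Projective tensor powers of Euclidean spaces}\label{sect-tensor}
To reach real-valued functions, we will recover $Y_{\Sigma,n}$-valued maps from a derivative of fixed order. This section provides the necessary linear algebra.

Let $Z_\kappa(d)$ be the $\kappa$-fold projective tensor power of $\ell_2^d$. We say that a normed space $W$ \emph{factors through $Z$ with constant $C$} if there are operators $T:W\to Z$ and $\Lambda:Z\to W$ with $\Lambda T=\id$, $\|T\|\leq C$, and $\|\Lambda\|\leq1$.

\begin{proposition}\label{tensor}
There is $C_0>0$ such that, for each $\kappa\geq20$, every finite $\ell_\infty$-sum of finite-dimensional $\ell_1$-spaces factors through some $Z_\kappa(d)$ with constant $C_0$.
\end{proposition}

We divide the proof into two lemmas. The first one is not new. Bri\"et, Naor, and Regev \cite{BNR} proved that the projective tensor cube of $\ell_p$ has no finite cotype for $3\leq p<\infty$. The same was recently shown for $p=2$ in the preprint \cite{Triple}, answering a question of Pisier. This implies the lemma even with three factors. For completeness we give a direct proof with five factors.

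\begin{lemma}\label{linfty}
Every $\ell_\infty^N$ factors through some $Z_5(d)$ with constant $192$.
\end{lemma}
\begin{proof}
We work with complex scalars until the last step. Write vectors in $\C^2$ as $z(x,y)=(\sqrt{2/5}\,x,\sqrt{3/5}\,y)$. Put $h=z(1,1)$, $\omega=e^{2\pi i/3}$, and $U=\operatorname{diag}(1,\omega)$. The \emph{weight} of a standard basis tensor of $(\C^2)^{\otimes5}$ is the number of its factors equal to $(0,1)$. For $\gamma\in\F_3$, the projection onto the tensors of weight $\gamma$ modulo $3$ is $\frac13\sum_{\zeta\in\F_3}\omega^{-\zeta\gamma}(U^\zeta)^{\otimes5}$, so it is contractive for the projective norm. Let $t_\gamma$ be the image of $h^{\otimes5}$ under this projection. Then $\|t_\gamma\|_\pi\leq1$.

We claim that $\beta=\|t_2\|_\pi<1$. Otherwise there is a $5$-linear form $\lambda$ of norm $1$ with $\lambda(t_2)=1$, and we may assume that it is supported on the weights $2$ and $5$. Then $\lambda(z(1,s)^{\otimes5})=(1-\alpha)s^2+\alpha s^5$ for some $\alpha\in\C$. For real $s$, the real part of this expression is at most $((2+3s^2)/5)^{5/2}$, with equality at $s=1$. Differentiating at $1$ gives $\operatorname{Re}\alpha=1/3$. Letting $s\to\infty$ gives $\operatorname{Re}\alpha\leq(3/5)^{5/2}<1/3$, a contradiction.

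Let $\lambda_0$ and $\lambda_1$ be the symmetric $5$-linear forms determined by
$$
\lambda_0(z(x,y)^{\otimes5})=x^2y^3,\qquad\lambda_1(z(x,y)^{\otimes5})=\tfrac13(x^4y+2xy^4).
$$
Then $\lambda_\gamma(t_{\gamma'})=\delta_{\gamma\gamma'}$. Both forms have non-negative coefficients, so their norms are attained at real vectors with non-negative entries. By Banach's theorem \cite{Banach}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. For $x,y\geq0$, both polynomials above are at most $((2x^2+3y^2)/5)^{5/2}$. For $\lambda_0$ this is the inequality between the arithmetic and geometric means. For $\lambda_1$ it follows from
\begin{multline*}
9(2+3s^2)^5-3125(s+2s^4)^2=(s-1)^2\big(2187s^8+4374s^7+1351s^6\\-1672s^5+5025s^4-778s^3-101s^2+576s+288\big).
\end{multline*}
The last factor is positive for $s\geq0$, because $2s^5\leq s^6+s^4$, $3s^3\leq2s^4+s$, and $2s^2\leq s^4+1$. Thus $\|\lambda_0\|,\|\lambda_1\|\leq1$.

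Let $\boxtimes$ denote the Kronecker product of $5$-tensors or $5$-linear forms, obtained by taking Hilbert tensor products in each of the five places. The projective norm is submultiplicative under $\boxtimes$. So is the norm of forms with non-negative coefficients, since
$$
|(\lambda\boxtimes\lambda')(z_1,\ldots,z_5)|\leq\|\lambda'\|\sum_{i_1,\ldots,i_5}\lambda_{i_1\ldots i_5}\prod_{j=1}^5\|z_j(i_j,\cdot)\|\leq\|\lambda\|\|\lambda'\|\prod_{j=1}^5\|z_j\|.
$$
Choose $R\in\N$ with $3^N\beta^R\leq1$, and let $\tau^1,\ldots,\tau^M$ list every element of $\{0,1\}^N\subseteq\F_3^N$ exactly $R$ times. For $u\in\F_3^N$ and $i\in[N]$ define
$$
T_u=t_{u\cdot\tau^1}\boxtimes\cdots\boxtimes t_{u\cdot\tau^M},\qquad\Lambda_i=\lambda_{\tau^1_i}\boxtimes\cdots\boxtimes\lambda_{\tau^M_i}.
$$
Then $\|\Lambda_i\|\leq1$, $\|T_u\|_\pi\leq1$, and $\Lambda_i(T_{e_j})=\delta_{ij}$. If $u\notin\{0,e_1,\ldots,e_N\}$, then $u$ has an entry $2$ or two entries $1$. In that case $u\cdot\tau=2$ for some $\tau\in\{0,1\}^N$, and so $\|T_u\|_\pi\leq\beta^R$.

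For $\zeta\in\F_3^M$, the tensor
$$
\sum_{\gamma\in\F_3^M}\omega^{\zeta\cdot\gamma}\,t_{\gamma_1}\boxtimes\cdots\boxtimes t_{\gamma_M}=(U^{\zeta_1}h\otimes\cdots\otimes U^{\zeta_M}h)^{\otimes5}
$$
has projective norm $1$. Given $\xi\in\F_3^N$, its average over all $\zeta$ with $\sum_l\zeta_l\tau^l=\xi$ equals $\sum_u\omega^{\xi\cdot u}T_u$. Hence $\|\sum_i\omega^{\xi_i}T_{e_i}\|_\pi\leq3$. The convex hull of $\{1,\omega,\omega^2\}$ contains $[-1/2,1/2]$, so
$$
\Big\|\sum_ia_iT_{e_i}\Big\|_\pi\leq6\max_i|a_i|,\qquad\forall a\in\R^N.
$$
All $T_{e_i}$ and $\Lambda_i$ are real. Splitting vectors into real and imaginary parts shows that the real projective norm of a real $5$-tensor is at most $2^5$ times the complex one. We may therefore take $Ta=\sum_ia_iT_{e_i}$ and $\Lambda=(\Lambda_i)_i$.
\end{proof}

\begin{lemma}\label{boxes}
Every finite $\ell_\infty$-sum of finite-dimensional $\ell_1$-spaces factors with constant $1$ through the fourfold projective tensor power of $\ell_\infty(\Omega)$, for some finite set $\Omega$.
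\end{lemma}
\begin{proof}
It suffices to treat a sum $W$ of $N$ copies of $\ell_1^{2^d}$. Let $G=\F_2^{d+1}$, let $e\in G$ be the first basis vector, and put $G_1=\{t\in G\mid e\cdot t=1\}$. Through the Walsh transform, we identify $W$ with the space of real functions on $[N]\times G_1$ whose unit ball is the convex hull of the functions
$$
w_l(b,t)=(-1)^{l_b\cdot t},\qquad l\in G^N.
$$
Let $\Omega=G^N\times\F_2^N$. A \emph{box} with sides $(s,u)\in\Omega$ is a quadruple
$$
\big((x,y),(x+s,y),(x,y+u),(x+s,y+u)\big)\in\Omega^4.
$$
For $b\in[N]$ and $t\in G$, let $\mathcal B_{b,t}$ be the set of boxes with sides $(te_b,e_b)$, where $te_b\in G^N$ has $t$ in place $b$ and zeros elsewhere. We regard tensors as functions $F$ on $\Omega^4$. For $t\in G_1$, let $(\Lambda F)(b,t)$ be the mean of $F$ over $\mathcal B_{b,t}$. Let $Tw$ equal $w(b,t)$ on $\mathcal B_{b,t}$ for $t\in G_1$, and $0$ elsewhere. Then $\Lambda T=\id$.

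Let $F=f_1\otimes\cdots\otimes f_4$ with $|f_i|\leq1$, and fix $b$. Freezing $y$ and all coordinates of $x$ except $x_b$, we see that $t\mapsto(\Lambda F)(b,t)$ is an average of functions $\E_{x_b}\,g(x_b)g'(x_b+t)$ with $|g|,|g'|\leq1$. By Parseval's identity, the Fourier coefficients of such a function have $\ell_1$-norm at most $1$. Hence $\|\Lambda\|\leq1$.

To bound $T$, fix $l\in G^N$. Choose $\sigma\in\F_2$ and $\beta_{ab}\in G$, $a\neq b$, independently and uniformly, and put $\beta_{bb}=l_b+\sigma e$. Define
$$
\beta(x,y)=\sum_{a,b}(\beta_{ab}\cdot x_a)\,y_b,\qquad f=(-1)^\beta.
$$
On a box with sides $(s,u)$, the tensor $f^{\otimes4}$ takes the value $(-1)^{\beta(s,u)}$. The mean of $(-1)^{\sigma+\beta(s,u)}$ vanishes unless $s_au_b=0$ for all $a\neq b$ and $\sum_b(e\cdot s_b)u_b=1$. These conditions say exactly that $(s,u)=(te_b,e_b)$ for some $b$ and some $t\in G_1$, and then the mean is $(-1)^{l_b\cdot t}$. Therefore
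$$
Tw_l=\mathbf 1_{\mathcal B}\cdot\E\big[(-1)^\sigma f^{\otimes4}\big],
$$
where $\mathcal B$ is the set of all boxes. Since $\mathcal B$ is a subgroup of $\Omega^4$, its indicator function is an average of characters. Thus $Tw_l$ is an average of tensor products of $\pm1$-valued functions, and $\|T\|\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tensor}]
Apply Lemma \ref{linfty} to each of the four factors in Lemma \ref{boxes}. The projective tensor product is associative and respects norms of operators, so this proves the case $\kappa=20$ with $C_0=192^4$. For $\kappa>20$, tensor with fixed unit vectors.
\end{proof}

\section{Borel's theorem for real-valued functions}\label{sect-scalar}
We now prove Theorems \ref{main-scalar} and \ref{main-rigid}. Besides systems, we need a supply of Euclidean subspaces.

A \emph{Euclidean family} in $X$ is a sequence of finite-dimensional Hilbert spaces $E_i$, with $\dim E_i\to\infty$, and operators $J_i:E_i\to X$ and $\pi_i:X\to E_i$ such that $\|J_i\|\leq1$, $\pi_iJ_i=\id$, $\pi_iJ_{i'}=0$ for $i\neq i'$, and, for some finite $C$ and $s$,
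\begin{equation}\label{summable}
\Big(\sum_i\|\pi_ix\|^s\Big)^{1/s}\leq C\|x\|,\qquad\forall x\in X.
\end{equation}
To \emph{restrict} a pair $(J_i,\pi_i)$ to a subspace $U\subseteq E_i$ means to replace it by $(J_i|_U,P_U\pi_i)$, where $P_U$ is the orthogonal projection. This preserves the above identities and inequalities.

\begin{lemma}\label{euclid}
Every infinite-dimensional superreflexive space $X$ has a Euclidean family.
\end{lemma}
\begin{proof}
The space $X$ has non-trivial type. By \cite{FTJ,Pisier}, there is $C_1$ such that for every $D$ there are $J:\ell_2^D\to X$ and $\pi:X\to\ell_2^D$ with $\pi J=\id$, $\|J\|\leq1$, and $\|\pi\|\leq C_1$.

Suppose that $(J_i,\pi_i)$ has been chosen for $i<j$. Let $F_j\subseteq X^*$ be the span of the ranges of $\pi_i^*$, $i<j$. Choose a finite-dimensional subspace $V_j\supseteq V_{j-1}$ of $X$, with $V_0=\{0\}$, that contains the ranges of $J_i$, $i<j$, and satisfies $\|\xi\|\leq2\|\xi|_{V_j}\|$ for all $\xi\in F_j$. Take $D$ large and restrict $(J,\pi)$ to a $j$-dimensional subspace orthogonal to $\pi(V_j)$ and $J^*(F_j)$. The resulting pair satisfies $\pi_j|_{V_j}=0$ and $\pi_iJ_j=0$ for $i<j$.

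It remains to check \eqref{summable}. Let $\xi_i$ be a non-zero element of the range of $\pi_i^*$ for each $i$. Since $\xi_i$ vanishes on $V_j$ for $i\geq j$, the sequence $(\xi_i)$ is basic with constant at most $2$. By James' theorem \cite{James}, applied to the superreflexive space $X^*$, there are $p>1$ and $C_2$ such that all basic sequences with this constant satisfy $\|\sum_i\xi_i\|\leq C_2(\sum_i\|\xi_i\|^p)^{1/p}$ for finite sums. By duality, \eqref{summable} holds with $1/s+1/p=1$.
\end{proof}

\begin{proposition}\label{scalar}
Let $X$ be a Banach space with a Euclidean family. Suppose that, for some fixed parameters $(k,q,c)$, every closed subspace of finite codimension carries systems of arbitrarily large size. Then the conclusion of Theorem \ref{main-rigid} holds for $X$.
\end{proposition}
\begin{proof}
Fix an integer $\kappa\geq\max\{20,s\}$, with $s$ as in \eqref{summable}. We select systems $\Sigma_j$ and pairs $(J_{j,i},\pi_{j,i})$, $i\in[\kappa]$, by induction on $j$.

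At step $j$, choose $\Sigma_j$ of size at least $j$, carried by the intersection of the kernels of all previously selected $\pi_{j',i}$. Write $Y_j=Y_{\Sigma_j,n(j)}$ and $Q_j=Q_{\Sigma_j,n(j)}$. The dual $Y_j^*$ is an $\ell_\infty$-sum of $\ell_1$-spaces, so Proposition \ref{tensor} gives $d_j$ and operators
$$
T_j:Y_j^*\to Z_\kappa(d_j),\qquad\Lambda_j:Z_\kappa(d_j)\to Y_j^*
$$
with $\Lambda_jT_j=\id$, $\|T_j\|\leq C_0$, and $\|\Lambda_j\|\leq1$. Take $\kappa$ unused pairs of large dimension from the Euclidean family. Restrict them to subspaces of dimension $d_j$, identified with $\ell_2^{d_j}$, in such a way that the resulting maps $\pi_{j,i}$ vanish on $V_{\Sigma_1}+\cdots+V_{\Sigma_j}$. When the induction is complete, every $\pi_{j',i}$ vanishes on every $V_{\Sigma_j}$.

For even $n\geq2$ define
$$
P_n(x)=\sum_{j:\,n(j)=n}\big\langle Q_j(x),\Lambda_j(\pi_{j,1}x\otimes\cdots\otimes\pi_{j,\kappa}x)\big\rangle.
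$$
By H\"older's inequality, \eqref{summable}, and $\kappa\geq s$, this is the diagonal of an $(n+\kappa)$-linear form of norm at most $C^\kappa$. Hence, if $\sup_n|a_n|^{1/n}<\infty$, the series $\sum_na_nP_n$ converges with all derivatives near $0$ and is the Taylor series of its sum.

For the converse, let $L$ be a bounded $\kappa$-linear form on $X$ and define $R_jL\in Y_j$ by
$$
\langle R_jL,w\rangle=L\big((J_{j,1}\otimes\cdots\otimes J_{j,\kappa})T_jw\big),\qquad w\in Y_j^*.
$$
Then $\|R_jL\|\leq C_0\|L\|$. Let $x\in V_{\Sigma_j}$, $h_1,\ldots,h_\kappa\in\ell_2^{d_j}$, and $x_t=x+\sum_it_iJ_{j,i}h_i$. We have $\pi_{j,i}x_t=t_ih_i$, and $\pi_{j',i}x_t=0$ for $j'\neq j$. Therefore $P_n(x_t)=0$ if $n\neq n(j)$, while
$$
P_{n(j)}(x_t)=t_1\cdots t_\kappa\big\langle Q_j(x_t),\Lambda_j(h_1\otimes\cdots\otimes h_\kappa)\big\rangle.
$$
Apply $\partial_{t_1}\cdots\partial_{t_\kappa}$ at $t=0$ and use $\Lambda_jT_j=\id$. For $x\in V_{\Sigma_j}$ we obtain
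\begin{equation}\label{recover}
R_j\big(D^\kappa P_n(x)\big)=\begin{cases}Q_j(x),&n=n(j),\\0,&n\neq n(j).\end{cases}
\end{equation}

Now suppose that a smooth germ $f$ has Taylor series $\sum_na_nP_n$. Choose $r\leq1$ and a finite $A>0$ with $C_0\|f\|_{k+\kappa,2r}\leq A$. The maps $H_j=R_j\circ D^\kappa f:B(2r)\to Y_j$ then satisfy $\|H_j\|_{k,2r}\leq A$. Fix an even $n\geq2$ and an integer $N>nq$. Taylor's formula for $D^\kappa f$ gives $\rho\leq r$ and $A'$ such that
$$
\Big\|D^\kappa f(x)-\sum_{n'<N}a_{n'}D^\kappa P_{n'}(x)\Big\|\leq A'\|x\|^N,\qquad\forall x\in B(\rho).
$$
By \eqref{recover}, for every $j$ with $n(j)=n$,
$$
\|H_j(x)-a_nQ_j(x)\|\leq C_0A'\|x\|^N,\qquad\forall x\in V_{\Sigma_j}\cap B(\rho).
$$
Proposition \ref{cauchy} yields $|a_n|\leq A(cr)^{-n}$. As $A$, $c$, and $r$ do not depend on $n$, we conclude that $\sup_n|a_n|^{1/n}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-rigid}]
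The space $X$ is infinite-dimensional and has non-trivial type. No closed subspace $X_0$ of finite codimension admits a separating polynomial. Otherwise, \eqref{homog} would give a non-negative separating polynomial $R$ on $X_0$ that is homogeneous of even degree $e$, and $R(x_0)+|y|^e$ would be separating on $X\cong X_0\oplus\R^d$. The result now follows from Proposition \ref{systems}, Lemma \ref{euclid}, and Proposition \ref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-scalar}]
The implication $(3)\Rightarrow(2)$ is Proposition \ref{wells}, and $(2)\Rightarrow(1)$ is clear. For $(1)\Rightarrow(3)$, apply Theorem \ref{main-rigid} with $a_n=n!$.
\end{proof}

\section{Examples}\label{sect-examples}
We close by applying the theorems to classical spaces and by showing that their hypotheses cannot simply be omitted.

\begin{example}
Let $1<p<\infty$, and let $X$ be $\ell_p$, $L_p[0,1]$, a Sobolev space $W^{l,p}(\R^d)$ with $l\in\N$, or the Schatten class $S_p$. Then Borel's theorem holds for $(X,\R)$ if and only if $p$ is an even integer. Indeed, these spaces are superreflexive and contain $\ell_p$, and for even $p$ the $p$-th power of the usual norm is a polynomial.
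\end{example}

\begin{example}
For $1<p,p'<\infty$, the space $L_p(L_{p'})$ has a smooth bump function if and only if $p$ and $p'$ are even integers and $p'$ divides $p$ \cite{DGJ}. Thus Borel's theorem for real-valued functions holds on $L_4(L_2)$ and fails on $L_2(L_4)$.
\end{example}

\begin{example}
By Theorem \ref{main-vector}, Borel's theorem fails for $(\ell_1,Y)$ and $(L_1[0,1],Y)$ for suitable $Y$. It also fails for $(\ell_1\oplus_1\ell_2,\R)$. Indeed, the second summand provides a Euclidean family. Moreover, every closed subspace of finite codimension contains a sequence of disjointly supported unit vectors of $\ell_1$, and these span a $1$-complemented copy of $\ell_1$. Hence Propositions \ref{systems-l1} and \ref{scalar} apply. Since Borel's theorem passes to complemented subspaces, it fails for $(S_1,\R)$ as well. We do not know whether it holds for $(\ell_1,\R)$ or $(L_1[0,1],\R)$.
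\end{example}

\begin{example}
The space $C[0,1]$ has no separating polynomial, yet Borel's theorem holds for $(C[0,1],Y)$ for every $Y$ \cite{BR}. So some hypothesis on $X$ is needed in Theorem \ref{main-vector}.
\end{example}

\begin{example}
In Theorem \ref{main-scalar}, superreflexivity cannot be weakened to reflexivity. Let $X$ be Tsirelson's original space. Every continuous homogeneous polynomial on $X$ is a norm limit of homogeneous polynomials in finitely many continuous linear functionals \cite{AAD}. In particular, polynomials are weakly continuous on bounded sets, so none is separating.

Given a real formal power series $\sum_nP_n$, write $P_n=p_n\circ L_n+R_n$. Here $L_n:X\to\R^{d_n}$ is a bounded operator, $p_n$ is an $n$-homogeneous polynomial, and $\|R_n\|\leq1/n!$. The series $\sum_nR_n$ converges with all derivatives on bounded sets. Take $\chi_n\in C_c^\infty(\R^{d_n})$ equal to $1$ near $0$. As in Proposition \ref{wells}, if $t_n\to0$ fast enough, then
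$$
\sum_nR_n(x)+\sum_n\chi_n(L_nx/t_n)\,p_n(L_nx)
$$
is smooth with Taylor series $\sum_nP_n$. Thus Borel's theorem holds for $(X,\R)$.
\end{example}

\end{document}
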